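\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title{Epimorphisms between Borel linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\strong}{\leq_{s}}
\newcommand{\cube}[1]{[#1]^{\omega}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\TR}{\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}_{\mathbb{R}}}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Order preserving surjections are known to better-quasi-order the countable
linear orders. We extend this to Borel sets of reals in $\ZFC$, and to all
Borel linear orders under a determinacy hypothesis, in both cases with colours
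from a bqo. The second extension fails in the constructible universe.
\end{abstract}
\maketitle

\tableofcontents

\section{Some history and the questions}

Laver (\cite{Lav71}) proved that embeddability is a better-quasi-order (bqo)
on the countable linear orders. For the finer relation $\strong$ given by order
preserving surjections, or \emph{epimorphisms}, Landraitis (\cite{Lan79})
showed that the countable orders form a well-quasi-order (wqo), and Camerlo,
Carroy and Marcone (\cite{CCM15}) that they form a bqo. The latter authors also
proved that the countable scattered orders remain a bqo when their points are
coloured by a bqo. They left open whether all countable orders do.

How far beyond the countable orders does their theorem extend? Some restriction
is needed. The ordinals $\omega,\omega_1,\omega_2,\dots$ are pairwise
$\strong$-incomparable, there is an infinite antichain of Aronszajn lines
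(\cite{PM25}), and the sets of reals are not a wqo even under embeddability
(\cite{DM40}). The natural candidate is the class of Borel linear orders.
Louveau and Saint-Raymond (\cite{LSR90}) asked whether this class is a wqo
under embeddability. They proved it in $\ZFC$ for the Borel orders that embed in
$\R^2$, and under hyperprojective determinacy for those that embed in
$\R^\omega$. We know of no solution of the general problem, and of no
corresponding result for epimorphisms.

Section \ref{background} collects the background. In Section \ref{structure} we
prove in $\ZFC$ that the Borel sets of reals, with Borel colourings in a bqo,
form a bqo under epimorphisms (Theorem \ref{main}). This contains the main
theorem of \cite{CCM15} and answers the question left there. In $\TR$ the same
proof applies to all suborders of the lexicographic powers $2^\alpha$,
$\alpha<\omega_1$. Hence, if an inner model of that theory contains all the
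reals, then \emph{all} Borel linear orders form a bqo under epimorphisms
(Theorem \ref{borel}). This also solves the problem of Louveau and
Saint-Raymond, under a hypothesis stronger than theirs. In Section
\ref{constructible} we show that some hypothesis is needed for epimorphisms: if
$V=L$, there are infinite antichains of Borel subsets of $\R^2$ and of analytic
subsets of $\R$ (Theorem \ref{antichains}).

The idea of turning a bad array into an array of winning strategies, which are
then played against one another, is due to van Engelen, Miller and Steel
(\cite{vEMS87}), and \cite{LSR90} builds on it. Our result for sets of reals is
close to those two papers. The main new point is a way of carrying the argument
through the limit rounds of a transfinite game. It uses a variant of
Nash-Williams' minimal bad array construction (see \cite{NW68,Sim85}).

\section{Background}\label{background}

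\subsection{On linear orders}

\begin{definitions}~
\begin{itemize}
\item Linear orders are non-empty, but convex subsets may be empty.
  \emph{Increasing} means strictly increasing.
\item A set $E\subseteq K$ is \emph{cofinal} in $K$ if every point of $K$ is
  $\leq$ some point of $E$. \emph{Coinitial} is defined symmetrically.
\item A \emph{gap} of $K$ is a partition of $K$ into a non-empty initial
  segment without maximum and a non-empty final segment without minimum. Gaps
  are ordered by inclusion of their lower parts.
\item The sets $2^\alpha$, $\omega^\omega$ and $\R^2$ are ordered
  lexicographically, that is, by first difference.
\item A \emph{Borel linear order} is a Borel relation that linearly orders a
  Borel subset of a Polish space.
\end{itemize}
\end{definitions}

\begin{facts}\label{orders}~
\begin{enumerate}
\item Let $\alpha<\omega_1$. Every subset of $2^\alpha$ has a supremum and an
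  infimum. Every non-empty subset of $2^\alpha$, or of $\R$, has a countable
  subset that is cofinal and coinitial in it.
\item \textup{(\cite{HMS88})} Every Borel linear order is isomorphic, by a
  Borel map, to a subset of $2^\alpha$ for some $\alpha<\omega_1$.
\end{enumerate}
\end{facts}

\subsection{On better-quasi-orders}

As in \cite{CCM15}, we follow Simpson's approach (\cite{Sim85}).

\begin{definitions}~
\begin{itemize}
\item For an infinite $M\subseteq\omega$, the \emph{cube} $\cube M$ is the set
  of infinite subsets of $M$, with the topology inherited from $2^\omega$. For
  $X\in\cube M$ we put $X^+=X\setminus\{\min X\}$.
\item An \emph{array} is a locally constant function on a cube. It takes
  countably many values.
\item An array $c$ with values in a quasi-order is \emph{bad} if
  $c(X)\nleq c(X^+)$ for all $X$. A quasi-order is a \emph{bqo} if it admits no
  bad array.
\end{itemize}
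\end{definitions}

Every well-order is a bqo, and every bqo is a wqo, so it has no infinite
antichain.

\subsection{Epimorphisms and colourings}

\begin{definitions}~
\begin{itemize}
\item $K\strong L$ means that there is an epimorphism $h:L\to K$, that is, a
  surjection such that $y\leq y'$ implies $h(y)\leq h(y')$.
\item Given a quasi-order $Q$, a \emph{$Q$-coloured order} is a pair $(K,f)$
  where $K$ is a linear order and $f:K\to Q$ has countable range. It is
  \emph{Borel} if $K$ and the fibres of $f$ are Borel.
\item $(K,f)\strong^Q(L,g)$ means that there are an epimorphism $h:L\to K$ and
  a map $e:K\to L$ such that $h(e(x))=x$ and $f(x)\leq_Q g(e(x))$ for all
  $x\in K$.
\end{itemize}
\end{definitions}

With the axiom of choice, $\strong^Q$ is the relation defined in \cite{CCM15},
and it reduces to $\strong$ when $Q$ is a singleton. The map $e$ is necessarily
increasing. The next lemma recovers $h$ from $e$.

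\begin{lemma}\label{retraction}
Let $e:K\to L$ be increasing. Suppose that for every $y\in L$ either
$\{x\mid e(x)\leq y\}$ has a maximum or $\{x\mid e(x)\geq y\}$ has a minimum.
Then there is an epimorphism $h:L\to K$ with $h\circ e=\mathrm{id}_K$.
\end{lemma}

\begin{proof}
Let $h(y)$ be that maximum if it exists, and that minimum otherwise. Then
$h(e(x))=x$. In both cases $x<h(y)$ implies $e(x)<y$, and $x>h(y)$ implies
$e(x)>y$. Suppose that $y<y'$ and $h(y')<h(y)$. Then $e(h(y'))<y$, while every
$x>h(y')$ satisfies $e(x)>y'$. So $h(y')$ is the maximum of
$\{x\mid e(x)\leq y\}$. This gives $h(y)=h(y')$, a contradiction.
\end{proof}

\subsection{On the axioms}

Recall that $\mathsf{AD}_\R$ asserts the determinacy of all games of length
$\omega$ whose moves are reals. We shall argue in two settings at once.

\begin{definitions}~
\begin{itemize}
\item \emph{Setting} (A). The theory is $\ZFC$. A coloured order $(K,f)$ is
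  \emph{admitted} if $K\subseteq\R$ and $(K,f)$ is Borel. A function on a cube
  is \emph{tame} if it has countable range and Borel fibres.
\item \emph{Setting} (B). The theory is $\TR$. A coloured order $(K,f)$ is
  \emph{admitted} if $K\subseteq2^\alpha$ for some $\alpha<\omega_1$. Every
  function on a cube is \emph{tame}.
\end{itemize}
\end{definitions}

Arrays are tame, and if $c$ is tame then so is $X\mapsto c(X^+)$. A function
determined by the values of finitely many tame functions is tame. So is the
limit of a pointwise eventually constant sequence of tame functions.

\begin{facts}\label{axioms}~
\begin{enumerate}
\item In $\ZFC$, every Borel game of length $\omega$ on an arbitrary discrete
  set of moves is determined \textup{(Martin; see \cite[20.5]{Kec95})}.
\item In $\TR$, every game of fixed countable length on the reals is determined
  \textup{(Martin and Woodin; see \cite{Mar21})}.
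\item In $\TR$, every family of non-empty sets of reals indexed by reals has a
  choice function \textup{(by the determinacy of games with two moves)}.
\item In both settings, a tame function with finite range is constant on a
  subcube \textup{(\cite{GP73} for (A), \cite{Pri76} for (B))}.
\end{enumerate}
\end{facts}

\begin{lemma}\label{ramsey}
In either setting, let $c$ be a tame function with countable range.
\begin{enumerate}
\item The restriction of $c$ to some subcube is an array.
\item If $c$ takes its values in a bqo, then $c(X)\leq c(X^+)$ throughout some
  subcube.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List the values as $v_0,v_1,\dots$, and let $\cube{N_0}$ be the domain.
Given $N_n$, put $m_n=\min N_n$. Using Fact \ref{axioms}.4 finitely many times,
choose an infinite $N_{n+1}\subseteq N_n\setminus\{m_n\}$ such that, for each
$s\subseteq\{m_0,\dots,m_n\}$, the truth of $c(s\cup Y)=v_n$ does not depend on
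$Y\in\cube{N_{n+1}}$. For infinite $X\subseteq\{m_0,m_1,\dots\}$, whether
$c(X)=v_n$ now depends only on $X\cap\{m_0,\dots,m_n\}$.

(2) On some subcube the inequality holds always or never. In the second case
(1) yields a bad array.
\end{proof}

\section{The structure of $\strong$ on definable orders}\label{structure}

Until the end of Subsection \ref{preserving} we work in either setting.

\subsection{Basic tools}

We first cut an order into smaller and smaller pieces along discrete subsets.

\begin{definitions}~
\begin{itemize}
\item A \emph{skeleton} of a linear order $I$ is a cofinal and coinitial subset
  $Z$, given with an isomorphism onto an interval of $\Z$ that contains $0$.
  Its \emph{cells} are the open intervals of $I$ between consecutive points of
  $Z$. Thus $I$ is the disjoint union of $Z$ and its cells.
\item A \emph{scheme of height $\theta$} on $K$ assigns a skeleton $Z(I)$ to
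  every non-empty convex $I\subseteq K$, with the following property. If
  $(I_\xi)_{\xi\leq\theta}$ are non-empty convex sets and
  $I_\eta\subseteq I_\xi\setminus Z(I_\xi)$ whenever $\xi<\eta$, then
  $I_\theta$ is a singleton.
\end{itemize}
\end{definitions}

\begin{lemma}\label{schemes}
In setting \textup{(A)}, every $K\subseteq\R$ has a scheme of height $\omega$.
In setting \textup{(B)}, every $K\subseteq2^\alpha$ with $\alpha<\omega_1$ has
a scheme of height $\omega\cdot\alpha$.
\end{lemma}

\begin{proof}
Let $\theta$ be the height in question. To each convex $I$ with at least two
points we attach a point $a(I)\in I$ and an ordinal $\rho(I)<\theta$, so that
\[
I'\subseteq I\setminus\{a(I)\}\quad\text{implies}\quad\rho(I')>\rho(I).
\]
By Fact \ref{orders}.1, $I$ has a skeleton containing $a(I)$. Any choice of
such skeletons, with $Z(I)=I$ for singletons, is a scheme, because there is no
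increasing map from $\theta+1$ to $\theta$. In setting (B) the choice is made
by Fact \ref{axioms}.3. Indeed $I$ is coded by a real, being determined by its
infimum and supremum in $2^\alpha$ and by which of them it contains.

(A) Take a countable topologically dense subset of $K$, and add the countably
many points that have an immediate successor in $K$. The resulting set
$\{d_n\mid n\in\omega\}$ meets every convex $I$ with at least two points. Let
$\rho(I)$ be the least $n$ with $d_n\in I$, and let $a(I)=d_{\rho(I)}$.

(B) For $s\in2^{<\alpha}$ let $K_s$ be the set of points of $K$ extending
$s^\frown0$. Whenever $K_s\neq\emptyset$, choose a sequence
$(c^s_n)_{n\in\omega}$ whose range is cofinal in $K_s$, using Facts
\ref{orders}.1 and \ref{axioms}.3. Given $I$, let $s$ be the longest common
initial segment of its points. Then $I\cap K_s$ is a non-empty final segment of
$K_s$, so there is a least $n$ with $c^s_n\in I$. Put $a(I)=c^s_n$ and
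$\rho(I)=\omega\cdot\mathrm{length}(s)+n$. On passing to
$I'\subseteq I\setminus\{a(I)\}$, either $s$ gets longer, or $s$ stays the same
and $n$ increases.
\end{proof}

The second tool is a form of Nash-Williams' theorem on sequences
(\cite{NW68}), in which the quasi-order is replaced by arbitrary relations.

\begin{lemma}\label{sequences}
Let $X\mapsto(Z_X,R_X)$ be a tame function on a cube, where $Z_X$ is an
interval of $\Z$ containing $0$ and $R_X\subseteq Z_X\times Z_{X^+}$. Suppose
that for no $X$ is there an increasing map $Z_X\to Z_{X^+}$ whose graph is
contained in $R_X$. Then on some subcube there is a tame function
$X\mapsto i_X\in Z_X$ such that $(i_X,i_{X^+})\notin R_X$ for all $X$.
\end{lemma}

\begin{proof}
For each $X$, either there is no such map between the negative parts of $Z_X$
and $Z_{X^+}$, or there is none between their non-negative parts. On a subcube
the same alternative always holds. Keep only those parts, and reflect them by
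$i\mapsto-1-i$ in the first case. We may thus assume that each $Z_X$ is an
initial segment of $\omega$. It is non-empty, since otherwise the empty map
would do.

Define $\tau_X:\omega\to\omega$ by $\tau_X(0)=0$ and
\[
\tau_X(j+1)=
\begin{cases}
\tau_X(j)+1&\text{if }(\tau_X(j),j)\in R_X,\\
\tau_X(j)&\text{otherwise.}
\end{cases}
\]
Suppose that every $i\in Z_X$ were exceeded by some value of $\tau_X$. Sending
$i$ to the $j$ at which $\tau_X$ moves from $i$ to $i+1$ would give an
increasing map with graph in $R_X$. So $\tau_X$ is bounded by an element of
$Z_X$.

Now put $i^0_X=0$ and $i^{t+1}_X=\tau_X(i^t_{X^+}+1)$. Since $\tau_X$ is
non-decreasing, induction on $t$ shows that $i^t_X\leq i^{t+1}_X$ for all $X$.
Hence $i^t_X$ has a final value $i_X\in Z_X$, first reached at some time $t_X$.
Both are tame functions of $X$, and $i_X=\tau_X(i_{X^+}+1)$.

By Lemma \ref{ramsey}.2, $t_X\leq t_{X^+}$ on a subcube. There we have
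$i_X\leq\tau_X(i_{X^+})$. This is clear if $t_X=0$. Otherwise
$t_X-1<t_{X^+}$, so $i^{t_X-1}_{X^+}+1\leq i_{X^+}$, and we apply $\tau_X$.
Therefore $\tau_X(i_{X^+}+1)=\tau_X(i_{X^+})=i_X$, which means that
$(i_X,i_{X^+})\notin R_X$.
\end{proof}

\subsection{A game for epimorphisms}

Let $(K,f)$ and $(L,g)$ be admitted $Q$-coloured orders. Fix a scheme on $K$ as
in Lemma \ref{schemes}, of height $\theta$.

\begin{definition}\label{game}
The game $G(K,f;L,g)$ is played in rounds indexed by ordinals. In each
completed round $\eta$, player II plays a map $e_\eta$, and player I picks two
points $z_\eta<z'_\eta$ of its domain. At the start of round $\xi$ put
\begin{align*}
I_\xi&=\{x\in K\mid z_\eta<x<z'_\eta\text{ for all }\eta<\xi\},\\
J_\xi&=\{y\in L\mid e_\eta(z_\eta)<y<e_\eta(z'_\eta)\text{ for all }\eta<\xi\}.
\end{align*}
The round proceeds as follows.
\begin{enumerate}
\item If $I_\xi=\emptyset$, the run ends. Player II wins if $\xi$ is a
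  successor or $J_\xi=\emptyset$, and player I wins otherwise.
\item If $I_\xi\neq\emptyset$, player II must play an increasing
  $e_\xi:Z(I_\xi)\to J_\xi$ with $f(z)\leq_Q g(e_\xi(z))$ for all $z$. When
  $\xi$ is not a successor, the range of $e_\xi$ must be coinitial in $J_\xi$
  if $I_\xi$ has no minimum, and cofinal in $J_\xi$ if $I_\xi$ has no maximum.
  If no such map is played, player II loses.
\item If $I_\xi$ is a singleton, player II now wins. Otherwise player I picks
  consecutive points $z_\xi<z'_\xi$ of $Z(I_\xi)$, which completes the round.
\end{enumerate}
\end{definition}

By the definition of a scheme, every run ends in round $\theta$ at the latest.

\begin{lemma}\label{determined}
The game $G(K,f;L,g)$ is determined.
\end{lemma}

\begin{proof}
In setting (B) the moves are coded by reals, so Fact \ref{axioms}.2 applies.

In setting (A) we have $\theta=\omega$. For a run that reaches round $\omega$,
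let $u=\sup z_n$, $v=\inf z'_n$, $u'=\sup e_n(z_n)$ and $v'=\inf e_n(z'_n)$.
These are Borel functions of the run. The four sequences are strictly monotone,
so $I_\omega=K\cap[u,v]$ and $J_\omega=L\cap[u',v']$. Since $I_\omega$ has at
most one point, player II can win round $\omega$ exactly when one of the
following holds:
\begin{itemize}
\item $I_\omega=J_\omega=\emptyset$;
\item there are colours $a\leq_Q b$ such that $f^{-1}(a)$ meets $[u,v]$ and
  $g^{-1}(b)$ meets $[u',v']$.
\end{itemize}
A Borel set $E\subseteq\R$ meets $[u,v]$ if and only if $u\in E$, or $v\in E$,
or $E$ meets $\left]u,v\right[$, and the last condition is open in $(u,v)$.
There are only countably many colours, so the payoff is Borel. Now apply Fact
\ref{axioms}.1.
\end{proof}

\begin{lemma}\label{winning}
If player II has a winning strategy in $G(K,f;L,g)$, then
$(K,f)\strong^Q(L,g)$.
\end{lemma}

\begin{proof}
We consider only runs in which player II follows the strategy. Given $x\in K$,
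let player I choose the cell containing $x$ for as long as possible. This leads
to a position with $x\in Z(I_\xi)$. It is the only such position, because the
cells are disjoint from one another and from the skeleton. Put
$e(x)=e_\xi(x)$. Then $f(x)\leq_Q g(e(x))$, the map $e$ extends all moves of
player II, and $e(I_\xi)\subseteq J_\xi$ at every position.

Given $x<x'$, let player I choose the cell containing both points for as long
as there is one. In the first round $\xi$ where there is none, some
$z\in Z(I_\xi)$ satisfies $x\leq z\leq x'$. Since $e$ sends each cell between
the images of its end-points, $e(x)<e(x')$. So $e$ is increasing.

It remains to check the hypothesis of Lemma \ref{retraction}. Let $y\in L$. It
holds if $y$ is in the range of $e$, so assume otherwise. Let player I choose
the pair with $e(z_\eta)<y<e(z'_\eta)$ for as long as there is one. We reach a
round $\xi$ with $y\in J_\xi$ in which $I_\xi=\emptyset$, or $y$ lies below all
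values of $e_\xi$, or $y$ lies above all of them. The third case is symmetric
to the second. In the first two cases,
\[
\{x\mid e(x)\leq y\}=\{x\mid x\leq z_\eta\text{ for some }\eta<\xi\}.
\]
If $\xi=\eta+1$, this set has maximum $z_\eta$. Suppose that $\xi$ is not a
successor. Since player II wins and $y\in J_\xi$, rule (1) gives
$I_\xi\neq\emptyset$. The range of $e_\xi$ is then not coinitial in $J_\xi$, so
by rule (2) the set $I_\xi$ has a minimum. This is the least $x$ with
$e(x)\geq y$.
\end{proof}

\subsection{Preserving bqos}\label{preserving}

Let $Q$ be a bqo. Suppose, towards a contradiction, that $X\mapsto(K_X,f_X)$ is
a bad array of admitted $Q$-coloured orders. It has countably many values, so
only countably many colours occur. Fix a scheme for each value, and let
$\theta<\omega_1$ bound their heights.

By Lemmas \ref{determined} and \ref{winning}, player I has a winning strategy
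$\sigma_X$ in the game $G_X=G(K_X,f_X;K_{X^+},f_{X^+})$. We choose it to depend
only on the two coloured orders.

A \emph{position} of $G_X$ will be a sequence $\pi$ of completed rounds in
which player I has followed $\sigma_X$. We write $|\pi|$ for its length, and
$I(\pi)$, $J(\pi)$ for the sets $I_{|\pi|}$, $J_{|\pi|}$. Thus
$|\pi|\leq\theta$. The games $G_X$ and $G_{X^+}$ share the order $K_{X^+}$, and
we link them through it.

\begin{definitions}~
\begin{itemize}
\item A \emph{system} on a cube assigns to each $X$ a position $p(X)$ of $G_X$
  such that $I(p(X^+))\subseteq J(p(X))$, with equality whenever $|p(X)|$ is
  not a successor.
\item A system $q$ \emph{extends} a system $p$ if its domain is a subcube of
  that of $p$ and, for each $X$ in its domain, either $q(X)=p(X)$, or $q(X)$
  properly extends $p(X)$ and $J(q(X))\subseteq I(p(X^+))$.
\end{itemize}
\end{definitions}

\begin{lemma}\label{step}
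Every tame system $p$ has a tame extension $q$ such that $|q(X)|=|p(X)|+1$ for
all $X$ in the domain of $q$.
\end{lemma}

\begin{proof}
On a subcube, $I(p(X))$ is empty for all $X$ or for none. In the first case,
since $\sigma_X$ is winning, $|p(X)|$ is not a successor and
$J(p(X))\neq\emptyset$. This contradicts $J(p(X))=I(p(X^+))=\emptyset$. So the
second case holds, and we put $Z_X=Z(I(p(X)))$.

Call \emph{$X$-move} any increasing $e:Z_X\to Z_{X^+}$ such that
$f_X(z)\leq_Q f_{X^+}(e(z))$ for all $z$. Every $X$-move is legal for player II
after $p(X)$. Indeed, its range lies in $I(p(X^+))\subseteq J(p(X))$. Suppose
moreover that $|p(X)|$ is not a successor and that $I(p(X))$ has no minimum.
Then $Z_X$ has no minimum. As $Z_{X^+}$ is a copy of an interval of $\Z$, the
range of $e$ is coinitial in $Z_{X^+}$, and hence in $I(p(X^+))=J(p(X))$. The
condition on cofinality is checked in the same way.

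Since $\sigma_X$ is winning, it answers each $X$-move $e$ with two consecutive
points of $Z_X$. Denote the smaller one by $\sigma_X(e)$. Let $R_X$ be the set
of pairs $(z,w)\in Z_X\times Z_{X^+}$ such that
\begin{itemize}
\item $f_X(z)\leq_Q f_{X^+}(w)$, and
\item no $X$-move $e$ satisfies $\sigma_X(e)=z$ and $e(z)=w$.
\end{itemize}
No increasing $e:Z_X\to Z_{X^+}$ has its graph in $R_X$. Such a map would be an
$X$-move, and then $(z,e(z))\notin R_X$ for $z=\sigma_X(e)$.

All these data are tame functions of $X$. By Lemma \ref{sequences}, on a
subcube there is a tame choice of $z_X\in Z_X$ with $(z_X,z_{X^+})\notin R_X$.
By Lemma \ref{ramsey}.2, on a further subcube
$f_X(z_X)\leq_Q f_{X^+}(z_{X^+})$. So for each $X$ in this subcube there is an
$X$-move $e_X$ with
\[
\sigma_X(e_X)=z_X\quad\text{and}\quad e_X(z_X)=z_{X^+}.
\]
We can choose $e_X$ tamely. In setting (B) use Fact \ref{axioms}.3. In setting
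(A) make one choice for each of the countably many values of the data.

Let $q(X)$ be $p(X)$ followed by $e_X$ and the answer of $\sigma_X$. Write
$z'_X$ for the successor of $z_X$ in $Z_X$. As intervals of $K_{X^+}$,
\[
I(q(X^+))=\left]z_{X^+},z'_{X^+}\right[\quad\text{and}\quad
J(q(X))=\left]z_{X^+},e_X(z'_X)\right[.
\]
The point $e_X(z'_X)$ belongs to $Z_{X^+}$ and lies above $z_{X^+}$, so it is
at least $z'_{X^+}$. Hence $q$ is a system. Both end-points of $J(q(X))$ lie in
the convex set $I(p(X^+))$, so $q$ extends $p$.
\end{proof}

Lemma \ref{step} cannot simply be iterated, because the cube shrinks at each
use. Instead we build a sequence of systems on one cube, advancing the games as
far as possible. One more step will then give a contradiction.

\begin{theorem}\label{main}
Let $Q$ be a bqo.
\begin{enumerate}
\item[(A)] In $\ZFC$, the Borel $Q$-coloured subsets of $\R$ form a bqo under
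  $\strong^Q$.
\item[(B)] In $\TR$, the $Q$-coloured subsets of the orders $2^\alpha$,
  $\alpha<\omega_1$, form a bqo under $\strong^Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We continue with the bad array fixed above. The empty positions form a tame
system. By Lemma \ref{step} there is a tame system $p_0$, on some cube
$\cube N$, whose positions have length $1$. Let $\mathcal S$ be the set of tame
systems on $\cube N$ all of whose positions have successor length.

\emph{The construction.} Enumerate as $(s_n,\beta_n)_{n\in\omega}$ the pairs
with $s\subseteq N$ finite and $\beta\leq\theta$. Using dependent choice, we
define $p_n\in\mathcal S$ and infinite sets $N_n\subseteq N$, starting from
$p_0$ and $N_0=N$. Put $m_n=\min N_n$. Say that stage $n$ \emph{succeeds} if
there are $r\in\mathcal S$ extending $p_n$ and an infinite
$B\subseteq N_n\setminus\{m_n\}$ such that
\[
|r(s_n\cup Y)|\geq\beta_n\quad\text{for all }Y\in\cube B.
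\]
In that case let $(p_{n+1},N_{n+1})$ be such a pair $(r,B)$. Otherwise let
$p_{n+1}=p_n$ and $N_{n+1}=N_n\setminus\{m_n\}$. Put
$M=\{m_n\mid n\in\omega\}$, so that
$M\setminus\{m_0,\dots,m_n\}\subseteq N_{n+1}$.

\emph{The limit.} For $X\in\cube M$ let $p(X)=\bigcup_n p_n(X)$. This is a
position of $G_X$, and
\[
I(p(X^+))=\bigcap_n I(p_n(X^+))\subseteq\bigcap_n J(p_n(X))=J(p(X)).
\]
If $|p(X)|$ is not a successor, then $p_{n+1}(X)\neq p_n(X)$ for infinitely
many $n$. For those $n$ we have $J(p_{n+1}(X))\subseteq I(p_n(X^+))$, so the
inclusion above is an equality. Thus $p$ is a system.

We claim that $p$ is tame on a subcube. Only setting (A) needs an argument.
There the positions have length at most $\omega$, and the set of $X$ for which
$p(X)$ is finite is Borel. If $p(X)$ is finite throughout a subcube, then $p$
is tame on it. Otherwise, on some subcube all $p(X)$ have length $\omega$. Then
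$J(p(X))=I(p(X^+))$, and this set has at most one point.

By the computation in Lemma \ref{determined}, whether $I(p(X))$ is empty, and
the colour of its point if it is not, are tame functions of $X$. So on a
further subcube one of two things happens. Either all $I(p(X))$ are empty, and
then so are all $J(p(X))$. Or $I(p(X))=\{x_X\}$ for all $X$, and by Lemma
\ref{ramsey}.2 we have $f_X(x_X)\leq_Q f_{X^+}(x_{X^+})$ for some $X$. In both
cases player II wins round $\omega$ against some $\sigma_X$, which is
impossible. The claim follows.

\emph{One more step.} By Lemma \ref{step} there are an infinite
$M'\subseteq M$ and a tame system $q$ on $\cube{M'}$ that extends $p$ and
satisfies $|q(X)|=|p(X)|+1$. Apply Lemma \ref{ramsey}.1 to $X\mapsto|q(X)|$. We
get a finite $s\subseteq M'$, an infinite $B\subseteq M'$ and
$\beta\leq\theta$ such that
\[
|q(s\cup Y)|=\beta\quad\text{for all }Y\in\cube B.
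\]
Let $n$ be such that $(s_n,\beta_n)=(s,\beta)$, and define on $\cube N$
\[
r(X)=
\begin{cases}
q(X)&\text{if }X\subseteq M',\\
p_n(X)&\text{otherwise.}
\end{cases}
\]
Then $r$ is tame, its positions have successor length, and $p_n(X)$ is always
an initial segment of $r(X)$. If $X\subseteq M'$, then $X^+\subseteq M'$, so
$I(r(X^+))\subseteq J(r(X))$ because $q$ is a system. If $X\not\subseteq M'$,
then
\[
I(r(X^+))\subseteq I(p_n(X^+))\subseteq J(p_n(X))=J(r(X)).
\]
Hence $r\in\mathcal S$. Moreover $r$ extends $p_n$, since for $X\subseteq M'$
we have $J(q(X))\subseteq I(p(X^+))\subseteq I(p_n(X^+))$.

Let $Y=B\setminus\{m_0,\dots,m_n\}$. The pair $(r,Y)$ shows that stage $n$
succeeded. Since $Y\subseteq N_{n+1}$, for $X=s\cup Y$ we obtain
\[
\beta\leq|p_{n+1}(X)|\leq|p(X)|<|q(X)|=\beta,
\]
a contradiction.
\end{proof}

Every countable order is isomorphic to a set of rationals, on which every
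colouring is Borel. So part (A) answers the question of \cite{CCM15}.

\begin{cor}
In $\ZFC$, the countable linear orders with epimorphisms preserve bqos: for
every bqo $Q$, the countable $Q$-coloured orders form a bqo under $\strong^Q$.
\end{cor}

\subsection{The bqo $\strong$ on Borel orders}

From now on we work in $\ZFC$. Consider the hypothesis
\begin{equation}
\text{some inner model of $\TR$ contains all the reals.}\tag{H}
\end{equation}
It is consistent with $\ZFC$ if $\TR$ is consistent. To see this, start from a
model of the latter theory, pass to its $L(\mathcal P(\R))$, and force a
well-ordering of $\mathcal P(\R)$ with countable conditions, which adds no
reals. By work of Woodin, $\TR$ is consistent relative to large cardinals (see
\cite{Ste09} for the method).

\begin{theorem}\label{borel}
Assume \textup{(H)}. For every bqo $Q$, the Borel $Q$-coloured linear orders
form a bqo under $\strong^Q$. In particular, the Borel linear orders form a bqo
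under epimorphisms, and under embeddability.
\end{theorem}

\begin{proof}
Let $W$ witness (H), and consider an array of Borel $Q$-coloured orders. By
Fact \ref{orders}.2 and the Lusin--Souslin theorem (\cite[15.1]{Kec95}), we may
assume that each value is a Borel coloured subset of some $2^\alpha$ with
$\alpha<\omega_1$. Only countably many colours occur, so we may also assume
that $Q$ is a quasi-order on a subset of $\omega$.

Now $Q$ and the array are coded by a real, and so they belong to $W$. A bad
array in $Q$ belonging to $W$ would be bad in $V$, so $Q$ is a bqo in $W$. By
Theorem \ref{main}(B) in $W$, for some $X$ there are maps $h,e\in W$ witnessing
$(K_X,f_X)\strong^Q(K_{X^+},f_{X^+})$. They witness the same relation in $V$,
and $e$ is an embedding.
\end{proof}

The same proof covers projective subsets of Borel linear orders, since
countable sequences of projective sets belong to $W$.

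\section{Antichains for $\strong$ in the constructible universe}
\label{constructible}

We now show that, in $\ZFC$ alone, Theorem \ref{main}(A) extends neither to
analytic subsets of $\R$ nor to Borel subsets of $\R^2$. We identify $2^\omega$
with the Cantor set in $\R$, by a homeomorphism that preserves the order.

\subsection{A rigid coanalytic set}

The next lemma is a definable counterpart of the rigid sets of \cite{DM40}. The
set we use is one of the standard thin coanalytic sets (compare \cite{Kec75}).

\begin{lemma}\label{rigid}
Assume $V=L$. There is an uncountable coanalytic $C\subseteq2^\omega$ such that
every increasing map from a subset of $C$ into $C$ moves only countably many
points.
\end{lemma}

\begin{proof}
Let $T$ be $\mathsf{ZF}$ without the power set axiom, together with $V=L$. View
its consistent completions as elements of $2^\omega$. Each completion $t$ has
definable Skolem functions. So it has a model, unique up to isomorphism and
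uniformly recursive in $t$, in which every element is definable without
parameters. Let $C$ be the set of those $t$ for which this model is
well-founded. Then $C$ is coanalytic. Its members are the theories $t_\beta$ of
the structures $L_\beta$, where $\beta$ ranges over the set $S$ of countable
ordinals such that $L_\beta\models T$ and all elements of $L_\beta$ are
definable in it.

The set $S$ is unbounded in $\omega_1$. Otherwise $\sup S$ is a definable
element of $L_{\omega_1}$. The definable elements of $L_{\omega_1}$ form a
countable transitive elementary submodel. This is an $L_\beta$ with
$\beta\in S$ and $\sup S<\beta$, which is absurd.

We need two properties of $C$.
\begin{enumerate}
\item Every real is recursive in all but countably many members of $C$. Indeed,
  for $\beta\in S$ every real of $L_\beta$ is definable there, and hence
  recursive in $t_\beta$.
\item If $\beta<\gamma$ are in $S$, then $t_\gamma$ is not arithmetical in
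  $t_\beta$. Indeed, $L_\gamma$ contains $t_\beta$ and all reals arithmetical
  in it, while $t_\gamma\notin L_\gamma$ by Tarski's theorem on the
  undefinability of truth.
\end{enumerate}
By (2), $C$ is uncountable.

Let $A\subseteq C$ be uncountable and let $\varphi:A\to C$ be increasing.
Choose points $a_n\in A$ that are dense in $A$ and whose images are dense in
$\varphi(A)$. Let the real $r$ code the sequence
$(a_n,\varphi(a_n))_{n\in\omega}$. For all but countably many $x\in A$, the
point $x$ is a limit from the left of points of $A$, and $\varphi(x)$ is a
limit from the left of points of $\varphi(A)$. For such $x$,
\[
\varphi(x)=\sup\{\varphi(a_n)\mid a_n<x\},\qquad
x=\sup\{a_n\mid\varphi(a_n)<\varphi(x)\}.
\]
So each of $x$ and $\varphi(x)$ is arithmetical in the other together with $r$.
By (1), after discarding countably many further points, $r$ is recursive in
both. Then (2) gives $\varphi(x)=x$.
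\end{proof}

\subsection{Exploiting gaps}

If $h:K'\to K$ is an epimorphism, the preimage under $h$ of a gap of $K$ is a
gap of $K'$. This defines an increasing map from the gaps of $K$ to those of
$K'$. We build orders whose gaps reproduce pieces of $C$.

\begin{theorem}\label{antichains}
Assume $V=L$. There is an infinite $\strong$-antichain of analytic subsets of
$\R$, and there is an infinite $\strong$-antichain of Borel subsets of $\R^2$.
\end{theorem}

\begin{proof}
Take $C$ from Lemma \ref{rigid}. Choose pairwise disjoint open intervals $U_n$
such that each $C_n=C\cap U_n$ is uncountable. For $n\neq m$ there is no
increasing map from $C_n$ to $C_m$, since it would move every point.

The set $A_n=\R\setminus C_n$ is analytic and dense in $\R$, and its gaps
correspond to the points of $C_n$. So the sets $A_n$ form an antichain.

For the second claim, write $A_n$ as the projection of a closed set
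$P_n\subseteq\R\times\omega^\omega$. Let
$\iota:\omega^\omega\to\left[0,1\right[$ be the continuous increasing map that
sends $w$ to the number with binary expansion
$0.1^{w(0)}0\,1^{w(1)}0\cdots$. Put
\[
K_n=\{(x,\iota(w))\mid(x,w)\in P_n\}\cup\{(x,2-\iota(w))\mid(x,w)\in P_n\}.
\]
This is a union of two injective continuous images of $P_n$, so it is Borel.
The fibre of $K_n$ over $x$ is non-empty exactly when $x\in A_n$. Every
non-empty closed subset of $\omega^\omega$ has a least element, so each
non-empty fibre has a minimum and a maximum, and they are distinct. It follows
that the gaps of $K_n$ that do not split a fibre correspond to the gaps of
$A_n$, that is, to the points of $C_n$.

Let $h:K_m\to K_n$ be an epimorphism and let $c\in C_n$. Suppose that the
preimage of the gap at $c$ splits a fibre $F$ of $K_m$. The part of $F$ below
the split is mapped onto a non-empty final segment of
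$\{(x,t)\in K_n\mid x<c\}$. Since $C$ is nowhere dense, this segment contains
uncountably many whole non-empty fibres of $K_n$. Choosing preimages of their
minima and maxima, we get uncountably many disjoint intervals of $F$, each with
at least two points. This is impossible, as $F$ is a copy of a set of reals.

So the preimage of the gap at $c$ is the gap at a point of $C_m$. This gives an
increasing map from $C_n$ to $C_m$, and therefore $n=m$.
\end{proof}

Theorems \ref{borel} and \ref{antichains} together give the following.

\begin{cor}
If $\TR$ is consistent, then the statement that the Borel linear orders form a
bqo under epimorphisms is independent of $\ZFC$. The same holds with wqo in
place of bqo.
\end{cor}

We have not determined the exact strength of this statement, and (H) may well
be more than it requires. We also do not know whether $\ZFC$ alone proves that
the Borel linear orders form a wqo under embeddability. The orders $K_n$ do not
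bear on this, since by \cite{LSR90} the Borel subsets of $\R^2$ form a wqo
under embeddability in $\ZFC$.

\end{document}
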